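\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[top=2.5cm, bottom=3cm, left=2.65cm, right=2.5cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\begin{document}

\title{Frequency Monotonicity on Time-Periodic Domains:\\ A Proof Without the Adjoint}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Abstract}
The principal eigenvalue of the Dirichlet heat operator on a time-periodic domain is considered as a function of the frequency. Allwright proved that its derivative is non-negative, and vanishes only when the domain does not move. We give a short proof of this theorem. The equation for the logarithm of the eigenfunction, once differentiated in the frequency, has an explicit integrating factor. One integration then gives the inequality, and the same identity gives the case of equality. No adjoint problem or auxiliary functional is needed, and a periodic potential can be added at no cost. We also include a short proof of Allwright's convergence theorem for the monostable equation.

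\section{Introduction}
Let $\tilde\Omega(s)\subset\mathbb{R}^N$ be a $1$-periodic family of bounded, connected domains. Running through this family at frequency $\omega>0$ gives the moving domain $\Omega(t)=\tilde\Omega\left(\frac{\omega t}{2\pi}\right)$, on which we consider
\begin{equation}\label{eq_psi}
\frac{\partial\psi}{\partial t}=D\nabla^2\psi+f(\psi)\quad\textrm{in }\Omega(t),\qquad \psi=0\quad\textrm{on }\partial\Omega(t).
\end{equation}
Here $D>0$, and $f$ is a Lipschitz function such that, for some $K>0$,
\begin{equation}\label{eq_f}
f(0)=f(K)=0,\qquad f'(0)>0\textrm{ exists},\qquad g(k):=f(k)/k\textrm{ is non-increasing for }k>0.
\end{equation}
One may think of $\psi\geq0$ as the density of a population whose habitat shifts with the seasons. Its fate is decided by comparing $f'(0)$ with the principal periodic eigenvalue $\mu(\omega)$ of $\partial_t-D\nabla^2$ on $\Omega(t)$.

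Allwright \cite[Theorem 7]{All} proved that faster motion always raises this threshold: $d\mu/d\omega\geq0$, with equality only for a stationary domain. Our main purpose is to simplify the proof of this theorem, keeping its hypotheses and its full conclusion.

The proof in \cite{All} adapts that of Liu, Lou, Peng and Zhou \cite{LLPZ}, who treated periodic coefficients on a fixed domain and so settled a conjecture from \cite{HMP}. First the adjoint eigenfunction $\overline\phi$ is constructed by reversing time. It is paired with the differentiated equation for the eigenfunction $\phi$, which gives an expression for $d\mu/d\omega$ with no evident sign. This expression is rewritten as a multiple of $J(\phi)-J(\overline\phi)$, where $J$ is a functional originating in work of Liu and Lou \cite{LL}. The sign then comes from \cite[Lemma 2.1]{LLPZ}, which is proved by showing that $\phi$ is a critical point of $J$ and expanding about it. The adjoint eigenfunction is still used in recent extensions such as \cite{WLSV}. It also underlies the saddle-point formula of Bogosel, Mazari-Fouquer and Nadin \cite[Proposition 6]{BMN}, from which monotonicity on a torus can be deduced by rescaling.

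We replace all of these steps by a multiplication. With $\tau=\frac{\omega}{2\pi}$ and $s=\tau t$, put
\[
\eta=\partial_\tau\log\phi,\qquad W=\phi^2e^{2\tau\eta}.
\]
The chain rule gives
\[
\tfrac12\,\partial_sW-D\nabla\cdot(W\nabla\eta)=\left(\frac{d\mu}{d\tau}-2\tau D|\nabla\eta|^2\right)W .
\]
The left-hand side integrates to zero over a period, so $d\mu/d\tau\geq0$. If $d\mu/d\tau=0$ then $\nabla\eta=0$, and the identity reduces to $\partial_sW=0$. The domain is the set where $W>0$, so it is stationary.

Differentiating in the frequency is a step shared with \cite{LLPZ} and \cite{All}, and taking the logarithm of a positive eigenfunction is a classical device (see for instance \cite{HSV,BMN}). The new ingredient, as far as we know, is the weight $W$.

Section \ref{section_setting} fixes the setting and records textbook facts, including the smooth dependence of a simple eigenvalue on a parameter, which \cite{All} and \cite{LLPZ} use without comment. The theorem is proved in Section \ref{section_mono}. There we also allow a potential, and give a two-frequency version of the identity which needs no differentiation in $\omega$.

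Section \ref{section_nonlinear} is independent of Section \ref{section_mono}. It reproves the nonlinear result \cite[Theorem 9]{All}, namely convergence to a unique positive periodic solution when $f'(0)>\mu$. The explicit bounds and frequency limits of \cite{All} are not discussed here.

\section{The eigenvalue $\mu$ and standard facts}\label{section_setting}
Let $\tau=\frac{\omega}{2\pi}$ and $Q=\{(x,s):s\in\mathbb{R},\ x\in\tilde\Omega(s)\}$. In the time variable $s=\tau t$ the eigenvalue problem is
\begin{equation}\label{eq_eig}
\tau\partial_s\phi=D\nabla^2\phi+\mu\phi\ \textrm{ and }\ \phi>0\ \textrm{ in }Q,\qquad \phi=0\ \textrm{ on }\partial Q,\qquad \phi(x,s+1)\equiv\phi(x,s).
\end{equation}
The set $Q$ does not depend on $\tau$.

Our regularity assumptions are those of \cite[Section 2]{All}. A $1$-periodic change of variables $\xi=h(x,s)$, of class $C^{2,1}$, carries $\overline Q$ onto $\overline{\Omega_0}\times\mathbb{R}$, where $\Omega_0$ is a bounded, connected domain of class $C^{2+\alpha}$, $0<\alpha<1$. It turns $\tau\partial_s-D\nabla^2$ into
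\[
P_\tau=\tau\Big(\partial_s-\sum_jb_j\partial_{\xi_j}\Big)-\sum_{i,j}a_{ij}\partial_{\xi_i}\partial_{\xi_j}-\sum_jc_j\partial_{\xi_j},
\]
where $a_{ij}=D\nabla h_i\cdot\nabla h_j$, $b_j=-\partial_sh_j$ and $c_j=D\nabla^2h_j$. These coefficients are assumed to be of class $C^{\alpha,\alpha/2}$, with $(a_{ij})$ uniformly elliptic.

Let $Y$ be the space of $1$-periodic functions in $C^{\alpha,\alpha/2}(\overline{\Omega_0}\times\mathbb{R})$. Let $X$ be the space of $1$-periodic functions in $C^{2+\alpha,1+\alpha/2}(\overline{\Omega_0}\times\mathbb{R})$ which vanish on $\partial\Omega_0\times\mathbb{R}$. We use the same letter for a function of $(\xi,s)$ and for the corresponding function of $(x,s)$. Thus an element of $X$ is continuous on $\overline Q$ and zero on $\partial Q$, and has one bounded derivative in $s$ and two in $x$.

Write $d(\xi)=\operatorname{dist}(\xi,\partial\Omega_0)$. Besides the comparison principle, we use two classical facts.
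\begin{itemize}
\item[(F1)] \emph{Principal eigenvalue} (\cite[Theorem 1]{CL}, \cite[Chapter II]{Hess}). For large constants $k$, the map $P_\tau+k:X\to Y$ is an isomorphism. Problem \eqref{eq_eig} has a solution for exactly one $\mu$. This solution belongs to $X$ and is unique up to a constant factor.
\item[(F2)] \emph{Strong maximum principle and Hopf's lemma} (\cite[Chapter II]{Hess}). Suppose $z\in C^{2,1}(\overline{\Omega_0}\times[s_0,s_1])$ is non-negative, vanishes for $\xi\in\partial\Omega_0$, and satisfies $P_\tau z\geq-Cz$ for a constant $C$. Then either $z\equiv0$ or $\inf_{\Omega_0}z(\cdot,s_1)/d>0$.
\end{itemize}
If $v\in C^1(\overline{\Omega_0})$ vanishes on the boundary then $|v|\leq\|\nabla v\|_\infty d$. In particular $\inf v/d$ is continuous in the $C^1$ norm on such functions. So (F2) and periodicity give $\phi\geq cd$ for some $c>0$, and hence
\begin{equation}\label{eq_hopf}
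|v|\leq C\|v\|_X\,\phi\qquad\textrm{for all }v\in X.
\end{equation}
We normalise $\phi$ by $\phi(\xi_0,0)=1$, for a fixed $\xi_0\in\Omega_0$. The following lemma is standard, and we include the usual proof.

\begin{lemma}\label{lemma_smooth}
The map $\tau\mapsto(\phi,\mu)\in X\times\mathbb{R}$ is smooth for $\tau>0$.
\end{lemma}
\begin{proof}
We apply the implicit function theorem to the equations $P_\tau\phi-\mu\phi=0$, $\phi(\xi_0,0)=1$. Their linearisation
\[
X\times\mathbb{R}\ni(v,m)\mapsto\big((P_\tau-\mu)v-m\phi,\ v(\xi_0,0)\big)\in Y\times\mathbb{R}
\]
is a compact perturbation of an isomorphism by (F1), so it is invertible if it is injective. Let $(v,m)$ be in its kernel, with $m\geq0$ after a change of sign. By \eqref{eq_hopf} there is a largest $\kappa$ such that $z=v-\kappa\phi\geq0$. Since $(P_\tau-\mu)z\geq0$, (F2) and the maximality of $\kappa$ force $z\equiv0$. It follows that $m=0$, $\kappa=0$ and $v=0$. We thus obtain a smooth local branch of solutions. They remain positive by \eqref{eq_hopf}, and so are the principal ones.
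\end{proof}

\section{Monotonicity of $\mu$ in the frequency $\omega$}\label{section_mono}
In this section we work in the original variables $(x,s)$, and $\iint$ denotes the integral over $Q\cap\{0<s<1\}$. A prime denotes $\partial_\tau=2\pi\partial_\omega$. Since $h$ does not depend on $\tau$, it is immaterial whether $x$ or $\xi$ is held fixed in this derivative.

\subsection{The derivative of $\mu(\omega)$}
\begin{theorem}\label{theorem_main}
For each $\omega>0$ we have $\frac{d\mu}{d\omega}\geq0$, and equality holds if and only if $\tilde\Omega(s)$ is independent of $s$. More precisely, with $\eta=\phi'/\phi$ and $W=\phi^2e^{2\tau\eta}$,
\begin{equation}\label{eq_formula}
\mu'\iint W=2\tau D\iint W|\nabla\eta|^2 .
\end{equation}
\end{theorem}
\begin{proof}
In $Q$, the function $\ell=\log\phi$ satisfies
\begin{equation}\label{eq_log}
\tau\partial_s\ell=D\nabla^2\ell+D|\nabla\ell|^2+\mu .
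\end{equation}
Differentiating in $\tau$, and noting that $\ell'=\eta$, we get
\[
\partial_s(\ell+\tau\eta)=D\nabla^2\eta+2D\nabla\ell\cdot\nabla\eta+\mu' .
\]
Multiply by $W=e^{2(\ell+\tau\eta)}$. Since $\nabla W=2W(\nabla\ell+\tau\nabla\eta)$, the result is
\begin{equation}\label{eq_key}
\tfrac12\,\partial_sW-D\nabla\cdot(W\nabla\eta)=\big(\mu'-2\tau D|\nabla\eta|^2\big)W .
\end{equation}

Next we check that there are no boundary terms. As $\phi'\in X$, the function $\eta$ is bounded by \eqref{eq_hopf}. Hence so is $\phi\,\partial\eta=\partial\phi'-\eta\,\partial\phi$, for any first derivative $\partial$ in $x$ or $s$. Therefore
\[
W=e^{2\tau\eta}\phi^2\qquad\textrm{and}\qquad W\nabla\eta=e^{2\tau\eta}(\phi\nabla\phi'-\phi'\nabla\phi)
\]
both tend to zero at $\partial Q$, the first has a bounded $s$-derivative, and the second has bounded $x$-derivatives. Extend them by zero outside $Q$. Then $W$ is Lipschitz and periodic in $s$, while $W\nabla\eta$ is Lipschitz and compactly supported in $x$. So the left-hand side of \eqref{eq_key} has integral zero. This proves \eqref{eq_formula}, and hence $\mu'\geq0$.

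If $\mu'=0$ at some $\tau$, then $\nabla\eta\equiv0$ by \eqref{eq_formula}, and so $\partial_sW\equiv0$ in $Q$ by \eqref{eq_key}. The extended function $W$ is therefore independent of $s$, and so is $\tilde\Omega(s)=\{x:W(x,s)>0\}$. Conversely, on a stationary domain the first Dirichlet eigenfunction of $-D\nabla^2$ solves \eqref{eq_eig} for every $\tau$, so $\mu$ is constant.
\end{proof}

\begin{remark}
The proof applies unchanged to $\tau\partial_s-D\nabla^2+V(x,s)$ for any $V\in Y$. Indeed, the potential only adds to \eqref{eq_log} a term $-V$, which disappears on differentiating in $\tau$. Thus \eqref{eq_formula} still holds. (In \cite{All} this extension is noted for even potentials depending on time alone.)

In this setting $\mu'=0$ if and only if the domain is stationary and $V=V_0(x)+V_1(s)$. For if $\mu'=0$ then $W=W(x)$ and $\eta=\eta(s)$, so $\ell=\frac12\log W-\tau\eta$ is a function of $x$ plus a function of $s$; by the equation for $\ell$, so is $V$. The converse follows by separating variables. On a fixed domain this recovers \cite[Theorem 1.1]{LLPZ} for the Dirichlet Laplacian.
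\end{remark}

\subsection{Comparing two frequencies}
The following variant is not needed for Theorem \ref{theorem_main}. It shows that if one only wants $\mu$ to be strictly increasing, then even Lemma \ref{lemma_smooth} can be omitted.

\begin{theorem}\label{theorem_two}
Let $0<\tau<\sigma$, and let $(\phi,\mu_\tau)$ and $(\chi,\mu_\sigma)$ solve \eqref{eq_eig} with parameters $\tau$ and $\sigma$ respectively. Put $\eta=\frac{\log\chi-\log\phi}{\sigma-\tau}$ and $W=\phi\chi e^{(\sigma+\tau)\eta}$. Then
\[
(\mu_\sigma-\mu_\tau)\iint W=(\sigma^2-\tau^2)D\iint W|\nabla\eta|^2 ,
\]
and $\mu_\sigma>\mu_\tau$ unless the domain is stationary.
\end{theorem}
\begin{proof}
Subtract the two equations \eqref{eq_log} and divide by $\sigma-\tau$. Since $\frac12\log W=\frac{\sigma\log\chi-\tau\log\phi}{\sigma-\tau}$, this gives
\[
\tfrac12\,\partial_s\log W=D\nabla^2\eta+D\nabla\log(\phi\chi)\cdot\nabla\eta+\frac{\mu_\sigma-\mu_\tau}{\sigma-\tau}.
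\]
Multiplying by $W$ yields \eqref{eq_key}, with $\frac{\mu_\sigma-\mu_\tau}{\sigma-\tau}$ in place of $\mu'$ and $\sigma+\tau$ in place of $2\tau$. By \eqref{eq_hopf}, both $\chi/\phi$ and $\phi/\chi$ are bounded, and hence so are $\eta$ and $\phi\,\partial\eta$. Moreover $(\sigma-\tau)W\nabla\eta=e^{(\sigma+\tau)\eta}(\phi\nabla\chi-\chi\nabla\phi)$. The integration and the case of equality now follow exactly as in Theorem \ref{theorem_main}.
\end{proof}

\section{Long-time behaviour of the nonlinear equation}\label{section_nonlinear}
Fix $\tau>0$. In the variables $(\xi,s)$, problem \eqref{eq_psi} reads
\begin{equation}\label{eq_u}
P_\tau u=f(u)\quad\textrm{for }\xi\in\Omega_0,\qquad u=0\quad\textrm{for }\xi\in\partial\Omega_0 .
\end{equation}
Positive multiples of $\phi\,e^{(f'(0)-\mu)s/\tau}$ are supersolutions, so $u\to0$ if $f'(0)<\mu$.

For $f'(0)>\mu$, the proof in \cite{All} combines an existence theorem of Hess, monotonicity and sublinearity of the Poincar\'e map, uniqueness of ordered periodic solutions, and two monotone iterations. Abstract results of this type are given by Zhao \cite{Zhao}. Here existence, uniqueness and convergence all follow from one comparison of solutions defined for all time. We claim no novelty for this method: it is the classical sweeping argument for sublinear equations, applied to entire solutions as in the work of Nadin \cite{Nadin} on periodic media. It needs one more standard fact.
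\begin{itemize}
\item[(F3)] \emph{Parabolic $L^p$ and Schauder estimates} (\cite[Chapters IV and VII]{Lie}). Solutions of \eqref{eq_u} on $[s_0-1,s_0+1]$ with $0\leq u\leq M$ are bounded in $C^{2+\alpha,1+\alpha/2}(\overline{\Omega_0}\times[s_0,s_0+1])$, by a constant independent of $u$ and $s_0$.
\end{itemize}

\begin{theorem}\label{theorem_nonlinear}
Assume \eqref{eq_f} and $f'(0)>\mu$. Then \eqref{eq_u} has exactly one positive $1$-periodic solution $u^*$. If $u$ is a solution with bounded, non-negative, non-trivial initial data, then $u(\xi,n+s)\to u^*(\xi,s)$ in $C^{2,1}(\overline{\Omega_0}\times[0,1])$ as $n\to\infty$.
\end{theorem}
\begin{proof}
For $\delta,M>0$, let $S=S(\delta,M)$ be the set of solutions $U$ of \eqref{eq_u}, defined for all $s\in\mathbb{R}$, with $\delta\phi\leq U\leq M$. This set is invariant under integer shifts of $s$. By (F3) it is compact in $C^{2,1}_{\mathrm{loc}}(\overline{\Omega_0}\times\mathbb{R})$, and its elements lie between two fixed positive multiples of $d$. We claim that $S$ has at most one element.

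Otherwise, the least $\gamma$ such that $U_1\leq\gamma U_2$ for all $U_1,U_2\in S$ satisfies $1<\gamma<\infty$. For any such pair, $z=\gamma U_2-U_1\geq0$ satisfies
\[
P_\tau z=\gamma f(U_2)-f(U_1)\geq f(\gamma U_2)-f(U_1)\geq-Cz .
\]
Suppose that $\inf z(\cdot,s_1)/d=0$ for some $s_1$. By (F2), $z$ vanishes for all $s\leq s_1$, and so $g(\gamma U_2)=g(U_2)$ there. At each time $U_2$ takes every value between $0$ and its maximum, so
\[
g(U_2)=g(U_2/\gamma)=g(U_2/\gamma^2)=\dots=f'(0)\qquad\textrm{for }s\leq s_1 .
\]
Thus $U_2$ solves the linear equation for $s\leq s_1$. Comparison from time $s_1-n$ gives $U_2(\cdot,s_1)\geq\delta e^{(f'(0)-\mu)n/\tau}\phi(\cdot,s_1)$ for every $n$, which is impossible.

Hence $\inf z(\cdot,s)/d$ is a positive continuous function of $(U_1,U_2,s)\in S\times S\times[0,1]$. By compactness and shift invariance there is $\varepsilon>0$ such that $z\geq\varepsilon U_2$ for all pairs and all times. This contradicts the minimality of $\gamma$, and proves the claim.

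Now let $u$ be as in the statement, and take $M\geq\max\{K,\sup u(\cdot,0)\}$. By (F2) we may choose $\delta>0$ so small that $u(\cdot,1)\geq\delta\phi(\cdot,1)$ and $g(\delta\phi)\geq\mu$. Then $\delta\phi$ is a subsolution and $M$ is a supersolution, so $\delta\phi\leq u\leq M$ for $s\geq1$. By (F3), every subsequence of the shifts $u(\cdot,n+\cdot)$ has a further subsequence converging in $C^{2,1}_{\mathrm{loc}}$ to an element of $S$. Therefore $S$ has exactly one element $u^*$, and the whole sequence converges to it. Shift invariance makes $u^*$ periodic. Finally, by (F2) any two positive periodic solutions lie in a common set $S(\delta,M)$, and so they coincide.
\end{proof}

\end{document}
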